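\documentclass{amsart}
\usepackage{enumitem}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Cohomological flatness by lifting leading terms]{Cohomological flatness by lifting leading terms: short proofs of the criteria of Gabber and Lodh}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gabber and Lodh proved that proper, flat, log smooth morphisms to a log regular base are cohomologically flat in dimension 0. By a separate argument, they extended Raynaud's index criterion to all dimensions. We prove both theorems by one elementary method: the leading term of a global function on the closed fibre is a tame root of a monomial from the base, so it lifts by Hensel's lemma. No ramified base change, saturated morphism or quotient construction is used. In the logarithmic case the proof works over any locally noetherian fs base, provided the morphism is integral.
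\end{abstract}
\maketitle

\section{Introduction}
A proper flat morphism $f:X\to T$ of locally noetherian schemes is \emph{cohomologically flat} (in dimension 0) when $f_*\cO_X$ is compatible with arbitrary base change. Much of the interest of this condition comes from the Picard functor, which Artin \cite{artin} showed to be an algebraic space whenever it holds. It is automatic for geometrically reduced fibres, but can fail for multiple ones.

Over a discrete valuation ring, Raynaud \cite{raynaud} found numerical conditions that ensure it, for relative curves or in residue characteristic 0. One of them involves the \emph{index} of the generic fibre, that is, the greatest common divisor of the degrees of its closed points. Gabber and Lodh extended it as follows.

\begin{theorem}[{Gabber--Lodh \cite[Thm.~3]{GL}}]\label{index}
Let $X$ be a proper scheme over a discrete valuation ring $A$. Suppose that $X$ is integrally closed in its generic fibre, that its closed fibre is connected, and that the index of its generic fibre is a unit of $A$. Then $X$ is cohomologically flat over $A$.
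\end{theorem}

Their main theorem replaces the numerical hypothesis by a local one, and allows a base of any dimension.

\begin{theorem}[{Gabber--Lodh \cite[Thm.~4]{GL}}]\label{main}
Let $f:X\to T$ be a log smooth morphism of fs log schemes, with $T$ locally noetherian and log regular. If the underlying morphism of schemes is proper and flat, then it is cohomologically flat.
\end{theorem}

The only earlier proofs we know are those of \cite{GL}. For Theorem \ref{main}, they extract roots of a chart of $T$ until $f$ becomes saturated, and so acquires reduced fibres. This rests on theorems of Illusie--Kato--Nakayama \cite{IKN} and Tsuji \cite{tsuji}. They then recover $X$ as a quotient by a diagonalizable group scheme, using the normality of log regular schemes. For Theorem \ref{index}, they pass to the Stein factorization and study the torsion line bundles produced by a nilpotent function on the closed fibre.

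We prove both results by lifting functions from the closed fibre directly, one term at a time. Filter these functions by their order of vanishing, and let $\sigma$ be a leading term, of order $a$. There are three steps.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item A power $\sigma^n$, divided by the monomial of order $na$ from the base, is a function on the reduced fibre. By properness it is a nonzero constant.
\item One can take $n$ prime to the residue characteristic. For Theorem \ref{index}, evaluate the relation (1) at a point. For Theorem \ref{main}, differentiate it.
\item Tame roots lift uniquely, so $\sigma$ lifts to $X$.
\end{enumerate}
In the logarithmic case, the argument gives a little more.

\begin{theorem}\label{general}
A proper, integral, log smooth morphism of locally noetherian fs log schemes is cohomologically flat.
\end{theorem}

Integrality is recalled in \S\ref{orders}. A log smooth integral morphism is flat \cite[4.5]{kato}. Conversely, a log smooth morphism to a log regular base is integral if its underlying morphism is flat \cite[IV, 4.3.5 (3)]{ogus}; this standard fact is also the starting point in \cite{GL}. Thus Theorem \ref{general} implies Theorem \ref{main}. The only other theorem of logarithmic geometry that we use is Kato's description of log smooth morphisms by charts.

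Several ingredients are borrowed. Over a discrete valuation ring, the filtration and the power in step (1) come from \cite[\S3.4]{GL}, where proper base change also serves to control prime-to-$p$ torsion. Our \S\ref{numerical} is a shortening of that argument. The order function of \S\ref{orders} is a form of the decomposition of a cone along its critical faces (\cite{NO}, \cite[I, \S4.7]{ogus}). That a homogeneous order function has a reduced graded ring goes back to Samuel and Rees; see \cite{knutson}. The new point is that leading terms suffice for the logarithmic theorem as well.

The paper is arranged as follows. Step (3), which is common to both criteria, is in \S\ref{cohflat}. We prove Theorem \ref{index} in \S\ref{numerical}, and Theorem \ref{general} in \S\ref{logarithmic}. These last two sections are independent of each other.

\subsection{Conventions}
Log structures are \'etale sheaves, written multiplicatively, and $\overline{M}$ is the quotient of $M$ by its units. Charts and the stalks of $\overline{M}$ are written additively. The group of units of a monoid $Q$ is $Q^*$. For a sharp fs monoid $P$, we put $P^+=P\setminus\{0\}$ and write $P_\QQ$ for the cone $\bigcup_n\frac1nP$ in $P^{\gp}\otimes\QQ$.

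\section{Cohomological flatness}\label{cohflat}

\subsection{Reduction to leading terms}\label{reduction}
A proper flat morphism $f:X\to T$, with $T$ locally noetherian, is cohomologically flat exactly when all the maps $(f_*\cO_X)_t\to H^0(X_t,\cO_{X_t})$ are onto \cite[III, 7.7.10]{ega}. By flat base change, this can be tested over the strict localizations of $T$.

So let $X$ be proper over a strictly henselian noetherian local ring $A$, with residue field $k$ of characteristic $p\geq0$. Let $i:Z\to X$ be the closed fibre and $Z_0=Z_{\mathrm{red}}$. Our task is to prove the surjectivity of
\begin{equation}\label{restriction}
H^0(X,\cO_X)\to H^0(Z,\cO_Z).
\end{equation}
Proper base change in degree zero \cite[XII, 5.5]{sga4} says that
\begin{equation}\label{pbc}
H^0(X,\mathcal{F})=H^0(Z,i^{-1}\mathcal{F})
\end{equation}
for every \'etale sheaf of sets $\mathcal{F}$ on $X$. In particular, the connected components of $X$ and $Z$ correspond, and we may treat them one at a time.

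Suppose $\cO_Z$ has a finite decreasing filtration by ideals $F^a$, going from $\cO_Z$ to $0$, with successive quotients $F^a/F^{>a}$. We say that $\sigma\in H^0(Z,F^a/F^{>a})$ \emph{lifts} if some global function on $X$ restricts to a section of $F^a$ with class $\sigma$. If every $\sigma$ lifts, then \eqref{restriction} is surjective: subtract from a given function a lift of its leading term, and repeat.

\subsection{Tame roots}
Let $U\subset i^{-1}\cO_X^*$ be the \'etale sheaf of units that restrict to $1$ on $Z_0$.

\begin{lemma}\label{roots}
Let $M_X$ be an \'etale sheaf of cancellative commutative monoids on $X$ containing $\cO_X^*$, and let $\mu\in H^0(Z,i^{-1}M_X/U)$. If $\mu^n$ comes from $H^0(X,M_X)$ for some $n\geq1$ invertible in $k$, then so does $\mu$.
\end{lemma}
\begin{proof}
Let $m_0\in H^0(X,M_X)$ represent $\mu^n$. The local representatives $m$ of $\mu$ form a $U$-torsor, and they satisfy $m^n\in Um_0$. By Hensel's lemma the $n$th power map of $U$ is bijective, so locally there is exactly one representative with $m^n=m_0$. These glue, and \eqref{pbc} applies.
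\end{proof}

\section{Numerical criterion}\label{numerical}

\subsection{Valuations}
We need a known variant of Serre's normality criterion (cf.\ \cite{kollar}).

\begin{lemma}\label{serre}
Let $R$ be a noetherian ring and $\pi\in R$ a nonzerodivisor, with $R$ integrally closed in $R[1/\pi]$. For each associated prime $\mathfrak{p}$ of $R/\pi R$, the ring $R_{\mathfrak p}$ is a discrete valuation ring. An element of $R[1/\pi]$ lies in $R$ if all these valuations are nonnegative on it.
\end{lemma}
\begin{proof}
For the first claim, localize at $\mathfrak p$. There is $y\in \pi^{-1}R\setminus R$ with $y\mathfrak p\subset R$. Since $y$ is not integral over $R$, we cannot have $y\mathfrak p\subset\mathfrak p$. So $y\mathfrak p=R$, and $\mathfrak p$ is generated by the nonzerodivisor $1/y$. The second claim follows from the injectivity of $R/\pi R\to\prod_{\mathfrak p}R_{\mathfrak p}/\pi R_{\mathfrak p}$, by induction on the power of $\pi$ in the denominator.
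\end{proof}

\subsection{Proof of Theorem \ref{index}}
Let $\pi$ be a uniformizer of $A$. By hypothesis $\cO_X$ is an integrally closed subring of $\cO_X[1/\pi]$; in particular $X$ is flat. Pass to the strict henselization of $A$. This preserves that hypothesis \cite[Tag 03GE]{stacks}, and the generic fibre still has a closed point whose degree $d$ is invertible in $k$. As the original closed fibre was connected, the residual Galois group permutes the connected components transitively. We may therefore replace $X$ by the component containing that point.

The valuation ring $B$ of the point has residue field $k$ and ramification index $d$. Properness gives a morphism $\Spec B\to X$. Hence the connected reduced proper scheme $Z_0$ has a $k$-point, and $H^0(Z_0,\cO_{Z_0})=k$.

By Lemma \ref{serre}, the associated points of $Z$ are its generic points, and they define valuations $v_j$. Normalize them by $v_j(\pi)=1$. For rational $a\geq0$, let $F^a$ and $F^{>a}$ be the ideals of $\cO_X$ given by $v_j\geq a$ and by $v_j>a$, respectively, at all these points. Then $F^1=\pi\cO_X$, and $F^{>0}$ is the ideal of $Z_0$. The $v_j$ are discrete, so we obtain a finite filtration of $\cO_Z$.

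Let $\sigma$ be a nonzero global section of $F^a/F^{>a}$, and choose $n\geq1$ with $na\in\ZZ$. If $g\in F^a$ represents $\sigma$ locally, then $g^n/\pi^{na}$ is regular by Lemma \ref{serre}. Its class modulo $F^{>0}$ does not depend on $g$. These classes glue to a function on $Z_0$, which is nonzero because $v_j(g)=a$ for some $g$ and $j$. Thus
\begin{equation}\label{constant1}
(g^n/\pi^{na})|_{Z_0}=c\in k^*.
\end{equation}
Near $Z$, then, each $g$ is a section of $M_X:=\cO_X\cap\cO_X[1/\pi]^*$, and $v_j(g)=a$ whenever this is defined. For another representative $g'$ we get $g'/g-1\in F^{>0}$. So the $g$ define a section $\mu$ of $i^{-1}M_X/U$, and $\mu^n$ is represented by $\tilde c\pi^{na}$, where $\tilde c\in A^*$ lifts $c$.

Now pull back to $B$. By \eqref{constant1}, $g$ has valuation $a$ there, so $da\in\ZZ$. We may therefore take $n=d$, and Lemma \ref{roots} shows that $\sigma$ lifts. By \S\ref{reduction}, the theorem follows.\qed

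\begin{remark}
The equalities $v_j(g)=a$ also allow us to take for $n$ the gcd of the multiplicities of the components of $Z$. This proves the variant \cite[Thm.~6]{GL}, in which that gcd is invertible and $H^0(Z_0,\cO_{Z_0})=k$ is assumed.
\end{remark}

\section{Logarithmic criterion}\label{logarithmic}
Let $f$ be as in Theorem \ref{general}. By \S\ref{reduction}, whose notation we keep, we may assume that $T=\Spec A$ is strictly local and that $X$ is connected. Let $P$ be the stalk of $\overline{M}_T$ at the closed point, and choose a chart $P\to M_T$, $b\mapsto e^b$, splitting the projection there. The monomials $e^b$ will play the part of the powers of $\pi$.

\subsection{Orders of monomials}\label{orders}
A sufficiently general real linear form that is positive on $P^+$ embeds $P^{\gp}\otimes\QQ$ in $\mathbb{R}$. Fix one, and view the elements of $P_\QQ$ as nonnegative real numbers. For each $N$, only finitely many elements of $\frac1NP$ lie below any given bound.

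Let $L=\overline{M}_{X,x}$, where $x$ is a geometric point of $Z$. Integrality of $P\to L$ \cite[4.1, 4.3]{kato} is the following condition:
\begin{equation}\label{I}
\text{if $a_1,a_2\in P$ divide $q\in L$, so does some $a\in(a_1+P)\cap(a_2+P)$.}\tag{I}
\end{equation}
No element of $P^+$ maps to $0$ in $L$. So if $a_1$ and $a_2$ have the same image $q$, then \eqref{I} gives $a_1=a=a_2$, and we may regard $P$ as a submonoid of $L$. Clearing denominators shows that \eqref{I} also holds for $P_\QQ\subset L_\QQ$. For $q\in L_\QQ$, put
\[ \Delta(q)=\{a\in P_\QQ: q-a\in L_\QQ\},\qquad \rho(q)=\max\Delta(q). \]
We call $\rho(q)$ the \emph{order} of $q$. For the equation $\pi=y^2z^3$, for instance, the order of $y^rz^s$ is $\min(r/2,s/3)$.

\begin{lemma}\label{rho}
\begin{enumerate}[label=\normalfont(\roman*)]
\item The maximum exists, and $\rho(L)\subset\frac1NP$ for some $N$.
\item An element $a\in P_\QQ$ lies in $\Delta(q)$ if and only if $\rho(q)-a\in P_\QQ$.
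\item We have $\rho(nq)=n\rho(q)$ and $\rho(q+q')\geq\rho(q)+\rho(q')$. For $a\in P_\QQ$ we have $\rho(q+a)=\rho(q)+a$.
\end{enumerate}
\end{lemma}
\begin{proof}
The rational polyhedron $\Delta(q)\subset P^{\gp}\otimes\QQ$ contains $0$, and it is bounded because $L$ is sharp. So the maximum is attained at a vertex. For $q\in L$, it is defined by inequalities with integer coefficients in which only the constant terms depend on $q$. Cramer's rule then gives a common denominator for all vertices, proving (i).

If $a\in\Delta(q)$, then by \eqref{I} some element of $\Delta(q)$ lies in both $a+P_\QQ$ and $\rho(q)+P_\QQ$. By maximality it equals $\rho(q)$. This proves (ii), the converse being clear.

The first two assertions of (iii), and $\rho(q+a)\geq\rho(q)+a$, follow from the definition. By (ii), $\rho(q+a)-a$ lies in $P_\QQ$, hence in $\Delta(q)$. This is the reverse inequality.
\end{proof}

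Finitely many charts cover $Z$, and each has finitely many faces. So only finitely many inclusions $P\subset L$ occur, and we fix one $N$ that works for all $x$.

\subsection{The ring of leading terms}
Put $M=i^{-1}M_X$, with its map $\alpha:M\to\cO_Z$. For $m\in M_x$, let $\overline m$ be its class in $\overline{M}_x$, and let $\rho(m)=\rho(\overline m)$. If $\rho(m)=b$, then $e^{Nb}$ divides $m^N$, and this remains true near $x$. Hence the conditions $\rho\geq a$ and $\rho>a$ on stalks define subsheaves $M^{\geq a}$ and $M^{>a}$ of $M$, for $a\in\frac1NP$. Let $F^a$ and $F^{>a}$ be the ideals of $\cO_Z$ that they generate.

Powers of leading terms may vanish in $\cO_Z$, so we multiply them in a larger graded ring. Let $\cG_a$ be the \'etale sheaf of $\cO_Z$-modules with generators $[m]_a$, for $m\in M^{\geq a}$, and relations
\[ [m'm]_a=\alpha(m')[m]_a\quad(m'\in M),\qquad [m]_a=0\quad(m\in M^{>a}). \]
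The rule $[m]_a[m']_b=[mm']_{a+b}$ makes $\cG=\bigoplus_a\cG_a$ an $\cO_Z$-algebra, and $\alpha$ induces surjections $\cG_a\to F^a/F^{>a}$.

These sheaves are easy to read in a chart. By Kato's theorem \cite[3.5]{kato}, an \'etale neighbourhood of $x$ has a fine chart $Q\to M_X$, $q\mapsto e^q$, compatible with $P$, such that
\begin{enumerate}[label=\normalfont(\alph*)]
\item $P^{\gp}\subset Q^{\gp}$, and the torsion of $Q^{\gp}/P^{\gp}$ has order invertible in $k$;
\item the induced map to $\Spec(A\otimes_{\ZZ[P]}\ZZ[Q])$ is \'etale.
\end{enumerate}
After inverting the elements of $Q$ that are units at $x$, we have $Q/Q^*=\overline{M}_x$. Then $Q$ is saturated, and $M_x$ is the pushout of $Q$ and $\cO_{X,x}^*$ over $Q^*$. By (b), $\cO_{Z,x}$ is ind-\'etale over $R:=k[Q]/(P^+)$.

Let $G=\bigoplus_aG_a$ be the graded ring of $k[Q]$ for the filtration by the order of monomials. It is an $R$-algebra, and $G_a$ has a $k$-basis consisting of the $[e^q]_a$ with $\rho(q)=a$. Comparing generators and relations, we find
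\begin{equation}\label{local}
\cG_x=\cO_{Z,x}\otimes_RG,
\end{equation}
where $[ue^q]_a$ corresponds to $u\otimes[e^q]_a$ for $u\in\cO_{X,x}^*$.

\begin{lemma}\label{graded}
\begin{enumerate}[label=\normalfont(\roman*)]
\item The rings $\cG_x$ are geometrically reduced over $k$.
\item If $m\in M_x$ has class $\overline m=a\in P_\QQ$, then $[m]_a$ is a basis of $\cG_{a,x}$ over $\cG_{0,x}$.
\item The filtration $F$ is finite, and $\cG_a\to F^a/F^{>a}$ is an isomorphism unless its target is zero.
\item $\cG_0=\cO_{Z_0}$ and $H^0(Z_0,\cO_{Z_0})=k$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{local}, it suffices to prove (i) and (ii) for $G$.

The ring $G$ is also graded by the torsion-free group $Q^{\gp}/Q^*$, so its nilradical is homogeneous for this grading. A homogeneous element has the form $g[e^q]_a$, with $g\in k[Q^*]$ and $a=\rho(q)$. If $g\neq0$, its $n$th power $g^n[e^{nq}]_{na}$ is nonzero, because $\rho(nq)=na$ and $k[Q^*]$ is reduced by (a). The same holds over any extension of $k$, whence (i).

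If $q\in Q$ has class $a$, then translation by $q$ is a bijection from the elements of $Q$ of order $0$ to those of order $a$. This follows from Lemma \ref{rho} (iii) and the saturation of $Q$, and it gives (ii).

Call $a\in\frac1NP$ \emph{small} if $a\notin P^++P_\QQ$. Small elements are bounded by the sum of a finite set of generators of $P$, so there are finitely many. By Lemma \ref{rho} (ii) and saturation, $q\notin P^++Q$ if and only if $\rho(q)$ is small. The monomials of small order therefore form a basis of $R$. So the filtration of $R$ by order is finite, with graded piece $G_a$ for $a$ small and $0$ otherwise. Since $\cO_{Z,x}$ is flat over $R$, we get (iii).

Finally, $0$ is small, so $\cG_0=\cO_Z/F^{>0}$. If $\rho(m)>0$, then $\alpha(m)^N=0$. By (i), it follows that $\cG_0=\cO_{Z_0}$ and that $Z_0$ is geometrically reduced. It is also proper and connected over the separably closed field $k$, whence (iv).
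\end{proof}

\subsection{Proof of Theorem \ref{general}}
By \S\ref{reduction} and Lemma \ref{graded} (iii), it is enough to prove the next proposition, since the image of $m$ in $H^0(X,\cO_X)$ is then the required lift.

\begin{proposition}\label{monomial}
Every nonzero $\sigma\in H^0(Z,\cG_a)$ is of the form $[m]_a$, for some $m\in H^0(X,M_X)$ whose class along $Z$ is $a$.
\end{proposition}
\begin{proof}
Let $n\geq1$ be the least integer with $na\in P$.

\emph{Step 1: $\sigma$ is locally a monomial.} By Lemma \ref{graded}, $\sigma^n\neq0$, and $\cG_{na}$ is free over $\cO_{Z_0}$ with basis $[e^{na}]_{na}$. Hence
\begin{equation}\label{constant2}
\sigma^n=c\,[e^{na}]_{na},\qquad c\in k^*.
\end{equation}
In a chart at a geometric point $x$, write $\sigma_x=\sum_jg_j[e^{q_j}]_a$ with $\rho(q_j)=a$. Suppose that none of the $\overline q_j$ equals $a$. Then each $\overline q_j-a$ is a nonzero element of the sharp cone $(\overline M_x)_\QQ$, so each $q_{j_1}+\dots+q_{j_n}-na$ is a nonunit of $Q$. Expanding $\sigma^n$, we find that $c$ vanishes at $x$, which is absurd.

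So some $q\in Q$ has class $a$, and Lemma \ref{graded} (ii) gives $\sigma_x=g[e^q]_a$ with $g\in\cO_{Z_0,x}$. The element $h=nq-na$ lies in $Q^*$, and \eqref{constant2} becomes
\begin{equation}\label{unit}
g^n\alpha(e^h)=c\quad\text{in }\cO_{Z_0,x}.
\end{equation}
In particular $g$ is a unit. Thus $\sigma$ is locally of the form $[m]_a$ with $\overline m=a$. By Lemma \ref{graded} (ii), such an $m$ is unique up to $U$. We obtain a section $\mu\in H^0(Z,M/U)$. By \eqref{constant2}, $\mu^n$ is represented by $\tilde ce^{na}$, where $\tilde c\in A^*$ lifts $c$.

\emph{Step 2: $n$ is invertible in $k$.} Suppose that $p>0$ divides $n$, and fix any $x$ as above. Let $S$ be the quotient of $\cO_{Z,x}$ by the nonunit monomials. It is a nonzero quotient of $\cO_{Z_0,x}$, and it is ind-\'etale over $k[Q^*]$. Hence $\Omega^1_{S/k}=S\otimes_\ZZ Q^*$, with $\dlog\alpha(e^h)=1\otimes h$. Applying $\dlog$ to \eqref{unit} gives $1\otimes h=0$, that is, $h\in pQ^*$. Then $na=nq-h$ lies in $pQ^{\gp}$, and so in $pP^{\gp}$ by (a). Therefore $(n/p)a\in P^{\gp}\cap P_\QQ=P$, contrary to the choice of $n$.

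\emph{Step 3: lifting.} By Lemma \ref{roots}, $\mu$ comes from some $m\in H^0(X,M_X)$, and then $\sigma=[m]_a$.
\end{proof}

This proves Theorem \ref{general}, and with it Theorem \ref{main}.

\subsection{An example}
The simplest wild case shows the role of log smoothness. Let $A$ be a discrete valuation ring with uniformizer $\pi$ and $p>0$. Let $X$ be regular, with $Z=pZ_0$ and $Z_0$ smooth of ideal $I$. Give $X$ and $T$ the log structures defined by their closed fibres. Locally $\pi=uy^p$, where $y$ generates $I$ and $u$ is a unit, and log smoothness means that $\mathrm{d}u$ is nowhere zero in $\Omega^1_{Z_0/k}$. Here $\cG_{j/p}=I^j/I^{j+1}$. A nonzero global section, locally $gy^j$, would make $g^pu^{-j}$ a nonzero constant on $Z_0$. For $0<j<p$ this forces $\mathrm{d}u=0$. So there is no such section, and $H^0(Z,\cO_Z)=k$.

\end{document}
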